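\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\subst[2]{[#1/#2]}
\newcommand\T[1]{\mathsf{T}\,#1}
\newcommand\CF[1]{\mathsf{CF}\,#1}
\newcommand\Lang[1]{\mathcal{P}(#1^\star)}
\newcommand\Imp{\Rightarrow}

\title{A Short Completeness Proof for the Equational Theory\\ of Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grathwohl, Henglein, and Kozen (2013) showed that the idempotent semiring laws and $\mu$-continuity axiomatize the equational theory of the context-free languages. We prove their theorem by an ordinary induction on the length of expressions.
\end{abstract}

\section{Introduction}

Regular expressions describe programs with loops. To describe recursive procedures, one replaces the star by a least fixpoint operator $\mu$, and the languages denoted are then the context-free ones \cite{Gruska71,Leiss92}. The valid equations are no longer recursively enumerable, but they still have a simple axiomatization. Grathwohl, Henglein, and Kozen \cite{GHK} proved that they are exactly the consequences of the idempotent semiring laws and the infinitary axiom of \emph{$\mu$-continuity},
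\begin{align*}
a(\mu x.p)b &= \sum_{n\geq 0} a(nx.p)b.
\end{align*}
Here $\sum$ is a least upper bound, and the \emph{approximant} $nx.p$ is obtained from $0$ by applying $u\mapsto p\subst xu$ a total of $n$ times.

The heart of their proof is that every expression is the supremum of its words. The obstacle to showing this by induction is that the approximants of $\mu x.p$ can be longer than $\mu x.p$ and can contain arbitrarily many nested binders. They therefore use induction along a relation with $\mu x.p\succ nx.p$ for all $n$. This relation has transfinite height, and its well-foundedness is a separate result, taken from work on the modal $\mu$-calculus \cite{Kozen83}.

In this paper we remove the need to descend into the approximants. We prove only that each expression equals \emph{some} sum of words, the same sum in all models. Such an equation is a law, so one may substitute into it. If the body $p$ is a sum of words $w$, then $p\subst xu$ is the sum of the $w\subst xu$, which are mere products of variables and copies of $u$. The case of $\mu$ is thus reduced to sums and products, and the induction hypothesis is applied to $p$ alone. No language is computed during the induction; one evaluation at the end tells us which words were obtained.

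\subsection{Related Work}

Grathwohl, Henglein, and Kozen \cite[Lemma 3.1]{GHK} give the argument closest to ours, adapting Kozen's proof for star-continuous Kleene algebra \cite{Kozen81}, \cite[Lemma 7.1]{Kozen91}. The expansion into words, the use of the factors $a$ and $b$, and the treatment of sums and products all come from these sources. Our contribution is the treatment of $\mu$ and the resulting form of the induction. Reading $\mu$ as iterated substitution into a set of words goes back to Gruska \cite{Gruska71} and McWhirter \cite{McWhirter71}. Carrying an induction past a binder by quantifying over instances is familiar from Tait's method \cite{Tait67}.

Das and De \cite{DasDe24} give a second proof of completeness. They build a non-wellfounded hypersequent calculus and translate its proofs into well-founded ones with an $\omega$-rule. This takes more machinery, but also yields a cut-free system.

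\'Esik and Kozen \cite{EsikKozen19} obtain the context-free languages as a free algebra from a general theory of ideal completions, with continuity formulated for the truncations of regular infinite terms. Mulder, Pous, and Wagemaker \cite{MPW26} prove an expansion theorem over general signatures, also using induction on expressions and language substitution. Their models are complete lattices, which the models considered here need not be. Lei\ss\ \cite{Leiss16} and Lei\ss\ and Hopkins \cite{LeissHopkins18} develop the structure theory of $\mu$-continuous Chomsky algebras.

\section{Chomsky Algebras}

This section recalls the definitions of \cite{GHK} and the classical reason why the axioms are sound.

\subsection{$\mu$-Expressions}

The set $\T X$ of \emph{$\mu$-expressions} over a set $X$ of variables is generated by
\begin{align*}
t &::= x \mid 0 \mid 1 \mid t+t \mid t\cdot t \mid \mu x.t \qquad (x\in X).
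\end{align*}
Expressions are identified up to renaming of bound variables, and $t\subst xu$ is the capture-avoiding substitution of $u$ for $x$ in $t$. To have fresh names available we take $X$ infinite. This loses no generality, since adding unused variables changes neither the language of an expression nor the validity of an equation. A \emph{word} $w\in X^\star$ is regarded as the product of its letters, the empty word being $1$.

The approximants of $\mu y.p$ are $0y.p=0$ and $(n{+}1)y.p=p\subst y{ny.p}$. They do not depend on the name of the bound variable $y$. If that name is chosen distinct from $x$ and not free in $u$, then
\begin{align}
(\mu y.p)\subst xu &= \mu y.(p\subst xu), & (ny.p)\subst xu &= ny.(p\subst xu).\label{eq:commute}
\end{align}
The first identity is the definition of substitution. The second follows by induction on $n$ from the usual rule $p\subst yq\subst xu=p\subst xu\subst y{q\subst xu}$.

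\subsection{Algebraic Closure}

An idempotent semiring $K$ is ordered by $a\leq b\Leftrightarrow a+b=b$. It is a \emph{Chomsky algebra} if each finite system $p_1\leq x_1,\ldots,p_n\leq x_n$, where the $p_i$ are noncommutative polynomials with coefficients in $K$, has a least solution. A valuation $\sigma:X\to K$ then extends uniquely to an \emph{interpretation} $\sigma:\T X\to K$. This map preserves $0,1,+,\cdot$ and sends $\mu x.p$ to the least $c$ with $\sigma\subst xc(p)\leq c$, where $\sigma\subst xc$ is $\sigma$ with the value of $x$ changed to $c$. An equation \emph{holds in} $K$ if its two sides agree under all interpretations.

\subsection{$\mu$-Continuity}

By a \emph{model} we mean a map $\sigma$ from $\T X$ to an idempotent semiring $K$ that preserves $0,1,+,\cdot$ and satisfies
\begin{align}
a\,\sigma(\mu x.p)\,b &= \sum_{n\geq 0} a\,\sigma(nx.p)\,b\label{eq:cont}
\end{align}
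for all $a,b\in K$ and all expressions $\mu x.p$. Spelled out as universal formulas, \eqref{eq:cont} says that the left side is above every summand and below every common upper bound of the summands. An equation $s=t$ is a \emph{logical consequence} of the idempotent semiring laws and $\mu$-continuity if $\sigma(s)=\sigma(t)$ in all models. (Letting $a$, $b$, and the bound range only over values of expressions gives the same consequences: replace $K$ by the image of $\sigma$.)

A Chomsky algebra is \emph{$\mu$-continuous} if all its interpretations are models.

\subsection{Context-Free Languages}

Let $\Lang Y$ be the semiring of all languages over $Y$, and let $\CF Y$ be the subsemiring of context-free languages. As a complete lattice with monotone operations, $\Lang Y$ is a Chomsky algebra. We use the classical fixpoint description of the context-free languages \cite{GinsburgRice62,Gruska71} in this form: \emph{in $\Lang Y$, the least solution of a finite polynomial system with context-free coefficients has context-free components, and the value of a $\mu$-expression at context-free arguments is context-free.}

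\begin{lemma}[Soundness; classical]\label{lem:sound}
Both $\Lang Y$ and $\CF Y$ are $\mu$-continuous Chomsky algebras, and every interpretation over $\CF Y$ is also an interpretation over $\Lang Y$.
\end{lemma}
\begin{proof}
A least solution in $\Lang Y$ that is context-free is also least in $\CF Y$. Hence $\CF Y$ is a Chomsky algebra whose interpretations can be computed in $\Lang Y$, and it suffices to check \eqref{eq:cont} there.

By induction on $t$, the map $\sigma\mapsto\sigma(t)$ is continuous, meaning that it preserves unions of increasing sequences of valuations. For $t=\mu x.p$, put $f(A)=\sigma\subst xA(p)$. Kleene's fixpoint theorem gives $\sigma(\mu x.p)=\bigcup_n f^n(\emptyset)$, which as a function of $\sigma$ is a union of composites of continuous maps. The other cases are immediate.

Also $\sigma(p\subst xu)=\sigma\subst x{\sigma(u)}(p)$ by induction on $p$, since at a fresh binder both sides are the least solution of the same inequality. Thus $f^n(\emptyset)=\sigma(nx.p)$, and \eqref{eq:cont} follows because concatenation distributes over unions.
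\end{proof}

The \emph{canonical interpretation} $L_X$ is the interpretation over $\CF X$ with $L_X(x)=\{x\}$. By the lemma, it is also a model with values in $\Lang X$.

\section{Main Results}

For an arbitrary family of expressions $t_i$, write $t\equiv\sum_i t_i$ if, for \emph{every} model $\sigma:\T X\to K$ and all $a,b\in K$, the element $a\,\sigma(t)\,b$ is the least upper bound of the elements $a\,\sigma(t_i)\,b$. In this sense $0$ is the empty sum, $p+q$ is the sum of $p$ and $q$, and $\mu x.p\equiv\sum_n nx.p$.

Such laws are preserved by substitution:
\begin{align}
t\equiv\sum_i t_i \quad&\Imp\quad t\subst xu\equiv\sum_i t_i\subst xu.\label{eq:subst}
\end{align}
Indeed, if $\sigma$ is a model, then so is $r\mapsto\sigma(r\subst xu)$ by \eqref{eq:commute}, and the premise for this model is the conclusion for $\sigma$.

\begin{lemma}\label{lem:words}
For each $t\in\T X$ there is a set $W\subseteq X^\star$ such that $t\equiv\sum_{w\in W}w$.
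\end{lemma}
\begin{proof}
Let $E$ be the set of expressions for which such a $W$ exists. It contains every word and has two closure properties.
\begin{enumerate}
\item[(a)] \emph{If $t\equiv\sum_i t_i$ and all $t_i\in E$, then $t\in E$.} Take the union of the sets of words for the $t_i$; a supremum of suprema is the supremum of the union.
\item[(b)] \emph{If $p,q\in E$, then $pq\in E$.} Let $p\equiv\sum_{v\in V}v$ and $q\equiv\sum_{w\in W}w$. Absorbing $\sigma(q)$ into $b$ gives $pq\equiv\sum_{v\in V}vq$, and absorbing $\sigma(v)$ into $a$ gives $vq\equiv\sum_{w\in W}vw$. Now apply (a).
\end{enumerate}
We show $t\in E$ by induction on the length of $t$. Variables and $1$ are words, $0$ and $p+q$ are covered by (a), and $pq$ by (b). For $t=\mu x.p$, the induction hypothesis gives $p\equiv\sum_{w\in W}w$. For any $u\in E$, it follows from \eqref{eq:subst} that
\begin{align*}
p\subst xu &\equiv \sum_{w\in W} w\subst xu.
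\end{align*}
Each summand is a finite product of variables and copies of $u$, so $p\subst xu\in E$ by (b) and (a). Starting from $u=0$, we get $nx.p\in E$ for all $n$. Hence $\mu x.p\in E$ by (a).
\end{proof}

\begin{remark}
Take $p=\mu y.(z+xy)$. The approximant $nx.p$ has $n$ nested binders, and an induction along $\succ$ unfolds all of them. The proof above unfolds $\mu y$ once, to obtain $p\equiv\sum_{k\geq0}x^kz$. From then on it uses $p\subst xu\equiv\sum_{k\geq0}u^kz$ without looking inside $u$.
\end{remark}

We can now prove the completeness theorem. Conditions (i) and (i$'$) below are stated together in \cite{GHK}; we separate them and prove their equivalence as well.

\begin{theorem}[Grathwohl, Henglein, and Kozen]
For any set $X$ and any $s,t\in\T X$, these conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $s=t$ holds in every $\mu$-continuous Chomsky algebra;
\item[\textup{(i$'$)}] $s=t$ is a logical consequence of the idempotent semiring laws and $\mu$-continuity;
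\item[\textup{(ii)}] $s=t$ holds in $\CF Y$ for every set $Y$;
\item[\textup{(iii)}] $L_X(s)=L_X(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each step of (i$'$) $\Imp$ (i) $\Imp$ (ii) $\Imp$ (iii) passes to a special case, the middle one by Lemma~\ref{lem:sound}.

Assume (iii). By Lemma~\ref{lem:words}, write $s\equiv\sum_{v\in V}v$ and $t\equiv\sum_{w\in W}w$. Evaluate both laws with $a=b=1$ in the model $L_X:\T X\to\Lang X$, where words denote singletons and suprema are unions. This gives $V=L_X(s)=L_X(t)=W$. In any model $\sigma$, therefore, $\sigma(s)$ and $\sigma(t)$ are least upper bounds of the same set, and (i$'$) follows.
\end{proof}

\section{Conclusion}

The completeness of $\mu$-continuity comes down to the fact that sums of words are closed under sums, products, and substitution. Compared with \cite{GHK}, the well-foundedness theorem and the case-by-case computation of languages are gone. In their place stands rule \eqref{eq:subst}, which holds because a substitution instance of an axiom is again an axiom. Lemma~\ref{lem:words} uses no cited result, and it does not assume the Park axioms, monotonicity of expressions, or congruence under $\mu$. Least fixpoints enter only in checking that languages satisfy the axioms.

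\end{document}
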